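\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bfseries\LARGE An Elementary Evaluation of the Spherical\\[0.4ex]
Function on Real Antisymmetric Matrices}\\[1.5\baselineskip]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The singular values of a random product $gxg^T$, with $g$ real and $x$ real antisymmetric, can be studied through a spherical function, namely an orthogonal group average of powers of principal minors. Kieburg, Forrester and Ipsen evaluated this function as a ratio of determinants. Their proof rests on the eigenvalue density of a corank $2$ projection, obtained from the Harish-Chandra integral by Fourier inversion. We give a short, self-contained proof that needs none of these three ingredients. The key fact is that a zero row and column change the average only by a constant factor. One corank $1$ projection therefore lowers the dimension by two, and only powers of single variables remain to be integrated. The same fact extends the formula to odd dimension and to lower rank.

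\medskip
\noindent
{\bf Keywords:} spherical function; antisymmetric matrices; interlacing; products of random matrices

\medskip
\noindent
{\bf MSC:} 15B52, 43A90
\end{abstract}

\section{Introduction}\label{sec:intro}

Exact results on products of random matrices usually depend on a group integral that can be written as a determinant. For complex matrices the basic example is due to Gelfand and Na\u{\i}mark~\cite{GN57}. Write $y_{[j]}$ for the upper left $j\times j$ block of a matrix $y$, and put $\Delta_n(t)=\prod_{1\le j<l\le n}(t_l-t_j)$. For a positive diagonal matrix $t$ with distinct entries, their formula reads
\begin{equation}\label{GN}
\int_{{\rm U}(n)}d^*v\prod_{j=1}^n\big[\det(vtv^\dagger)_{[j]}\big]^{z_j}
=\Bigg(\prod_{j=0}^{n-1}j!\Bigg)\frac{\det[t_c^{\lambda_b}]_{b,c=1,\ldots,n}}{\Delta_n(t)\Delta_n(\lambda)},
\qquad \lambda_b=z_b+\cdots+z_n+n-b.
\end{equation}
Kieburg and K\"osters~\cite{KK19} used this integral to compute the joint probability density function (jPDF) of the singular values for a large class of complex matrix products.

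For real matrices, determinantal structures appear in the product $gxg^T$ when $x$ is antisymmetric. The Gaussian case was treated by Defosseux~\cite{De10} and by Forrester, Ipsen, Liu and Zhang~\cite{FILZ19}. Kieburg, Forrester and Ipsen~\cite{KFI19} then developed a harmonic analysis for such products in even dimension. Their main theorem, \cite[Theorem~2.3]{KFI19}, is an analogue of Eq.~\eqref{GN} for ${\rm O}(2n)$ acting on antisymmetric matrices.

The proof in~\cite[Appendix~A]{KFI19} is the only one that we know of; it was later adapted to Hermitian matrices in~\cite{Ki19}. It is an induction on $n$, and it requires the jPDF of the singular values of a random block of size $2n-2$. The Fourier transform of this block is computed from a degenerate case of the Harish-Chandra integral~\cite{HC57}. It is inverted with a formula from~\cite{FILZ19}, which again relies on that integral, and a residue calculation then gives a determinant of piecewise linear functions. The resulting recurrence is solved with a generalised Andr\'eief identity.

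Our aim is to show that this jPDF is not needed. We delete a single row and column. The remaining block has odd size, so it is conjugate to a matrix of size $2n-2$ bordered by zeros. These zeros may be discarded: up to a constant factor, the Haar average is an average over a Gaussian matrix, and the column of the Gaussian matrix that multiplies the zeros drops out. What is left is the recurrence for Eq.~\eqref{GN}. The proof thus uses only the Gram--Schmidt process, Cramer's rule, Lagrange interpolation and Vandermonde determinants, and no group integral is quoted.

The individual tools are classical, and our contribution is to combine them so that the second projection disappears. From~\cite{KFI19} we keep the induction on $n$ and the determination of the constant by a limit. Triangular matrices are pulled out of principal minors as in the proof of~\cite[Lemma~2.4]{KFI19}, and the fact that zero eigenvalues affect only the normalization has a Hermitian counterpart in~\cite[Sec.~III]{Ki19}. The corank $1$ density goes back to Dixon~\cite{Di05}, Anderson~\cite{An91} and Baryshnikov~\cite{Ba01}; for antisymmetric matrices see~\cite{De10,FN09} and especially~\cite[Sec.~4]{DF10}. We include its short derivation. Integration over interlacing variables is the method of Gelfand and Na\u{\i}mark, see~\cite{Ne03}, and Faraut~\cite{Fa15} used it to prove the unitary Harish-Chandra integral.

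In Section~\ref{sec:spher} we fix the notation and state the theorem. Section~\ref{sec:eval} contains the whole proof. Some by-products are recorded in Section~\ref{sec:cons}, and we conclude in Section~\ref{sec:concl}.

\section{The Spherical Function}\label{sec:spher}

We use the following notation:
\begin{enumerate}
\item ${\rm o}(N)$ is the space of real antisymmetric $N\times N$ matrices, and ${\rm O}(N)$ is the orthogonal group with Haar probability measure $d^*k$;
\item for $a=\diag(a_1,\ldots,a_n)$ with $a_j\geq0$, the matrix $J_a=\imath a\otimes\tau_2\in{\rm o}(2n)$ is block diagonal with blocks $\left[\begin{smallmatrix}0&a_j\\-a_j&0\end{smallmatrix}\right]$;
\item $y\oplus0$ is the matrix $y$ bordered by zero rows and columns, $\one_n$ is the identity matrix, and $\E$ denotes expectation.
\end{enumerate}
Every matrix in ${\rm o}(2n)$ is orthogonally conjugate to some $J_a$, and every matrix in ${\rm o}(2n+1)$ to some $J_a\oplus0$. We call the $a_j$ its singular values. In particular, the principal minors of an antisymmetric matrix are non-negative.

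Given complex exponents $z_1,\ldots,z_m$ and $y\in{\rm o}(N)$ with $N\geq2m$, we set
\begin{equation}\label{f.def}
p_m(y)=\prod_{j=1}^m\big(\det y_{[2j]}\big)^{z_j},\qquad
f_m(y)=\int_{{\rm O}(N)}d^*k\;p_m(kyk^T),
\end{equation}
where $0^0=1$ and $0^z=0$ otherwise. The integrand is bounded if all $\RE z_j\geq0$. If $N=2m$ and $y$ is invertible, the last minor does not depend on $k$, and $z_m$ may be arbitrary. The function $f_m$ is invariant under orthogonal conjugation.

\begin{definition}[Spherical Function on ${\rm o}(2n)$, \cite{KFI19}]\label{def:spher}\

For $s\in\mathbb{C}^n$ put $s_{n+1}=-n-1$ and $z_j=(s_j-s_{j+1})/2-1$. For invertible $x\in{\rm o}(2n)$ the spherical function is
\begin{equation}\label{Phi.def}
\Phi(s;x)=\frac{f_n(x)}{f_n(J_{\one_n})}\qquad\text{if}\quad\RE z_1,\ldots,\RE z_{n-1}\geq0.
\end{equation}
For all other $s$ it is defined by analytic continuation.
\end{definition}

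\begin{theorem}[Determinantal Form of $\Phi$, \cite{KFI19}]\label{thm:main}\

Let $a_1,\ldots,a_n>0$ be pairwise distinct, and let $s_1,\ldots,s_n\in\mathbb{C}$ be pairwise distinct. Then
\begin{equation}\label{main}
\Phi(s;J_a)=\Bigg(\prod_{j=0}^{n-1}2^jj!\Bigg)\frac{\det[a_c^{s_b+n-1}]_{b,c=1,\ldots,n}}{\Delta_n(a^2)\Delta_n(s)}.
\end{equation}
\end{theorem}

The proof will also show that the denominator in Eq.~\eqref{Phi.def} does not vanish and that the continuation exists.

\section{Evaluation of the Spherical Function}\label{sec:eval}

We show in subsection~\ref{sec:zero} that a border of zeros can be removed, and in subsection~\ref{sec:proj} we find the effect of deleting one row and column. The induction is carried out in subsection~\ref{sec:proof}.

\subsection{Removing Zero Rows and Columns}\label{sec:zero}

\begin{lemma}[Removal of Zeros]\label{lem:zero}\

Let $N\geq2m$ and $\RE z_1,\ldots,\RE z_m\geq0$. There is a constant $\gamma_{m,N}\neq0$, depending on the exponents but not on $x$, such that for all $x\in{\rm o}(2m)$ the matrix $x\oplus0\in{\rm o}(N)$ satisfies
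\begin{equation}\label{zero}
f_m(x\oplus0)=\gamma_{m,N}\,f_m(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be a $2m\times N$ matrix of independent standard real Gaussians. The Gram--Schmidt process gives $X=LQ$, where $L$ is lower triangular with positive diagonal and $Q$ has orthonormal rows. Given the first $i-1$ rows of $X$, the component of row $i$ orthogonal to them is a standard Gaussian vector in dimension $N-i+1$. Its length is $L_{ii}$ and its direction is row $i$ of $Q$. Hence $Q$ and the $L_{ii}$ are all independent, $L_{ii}^2$ has the law $\chi^2_{N-i+1}$, and $Q$ is distributed as the first $2m$ rows of a Haar orthogonal matrix. (This is Bartlett's decomposition.)

Since $L$ is triangular, every $y\in{\rm o}(N)$ satisfies $\det(XyX^T)_{[2j]}=(\det L_{[2j]})^2\det(QyQ^T)_{[2j]}$. Therefore
\begin{equation}\label{gauss}
\E\,p_m(XyX^T)=B_{m,N}\,f_m(y),\qquad B_{m,N}=\E\prod_{j=1}^m(\det L_{[2j]})^{2z_j}.
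\end{equation}
The constant $B_{m,N}$ is a product of moments $\E(\chi_d^2)^\sigma=2^\sigma\Gamma(d/2+\sigma)/\Gamma(d/2)$ with $\RE\sigma\geq0$, so it is non-zero. For $y=x\oplus0$ only the first $2m$ columns of $X$ enter $XyX^T$. Thus $B_{m,N}f_m(x\oplus0)=B_{m,2m}f_m(x)$.
\end{proof}

\subsection{Eigenvalue PDF for a Corank $1$ Projection}\label{sec:proj}

Let $n\geq2$ and $0<t_1<\cdots<t_n$, and let $R(t)$ be the box $(t_1,t_2)\times\cdots\times(t_{n-1},t_n)$. For non-zero $\mu_1,\ldots,\mu_{n-1}\in\mathbb{C}$ and $\mu_n=0$ we have
\begin{equation}\label{box}
\begin{split}
\int_{R(t)}dr\,\det[r_c^{\mu_b-1}]_{b,c=1,\ldots,n-1}
&=\det\left[\frac{t_{c+1}^{\mu_b}-t_c^{\mu_b}}{\mu_b}\right]_{b,c=1,\ldots,n-1}\\
&=\frac{(-1)^{n-1}}{\mu_1\cdots\mu_{n-1}}\det[t_c^{\mu_b}]_{b,c=1,\ldots,n}.
\end{split}
\end{equation}
The first equality is integration column by column. For the second, take differences of consecutive columns in the $n\times n$ determinant, so that its last row becomes $(1,0,\ldots,0)$.

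\begin{proposition}[JPDF of the Corank $1$ Block]\label{prop:proj}\

Let $t=a^2$ be as above, and let $k\in{\rm O}(2n)$ be Haar distributed. The squared singular values $r_1\leq\cdots\leq r_{n-1}$ of $y=(kJ_ak^T)_{[2n-1]}$ have the jPDF
\begin{equation}\label{density}
(n-1)!\,\frac{\Delta_{n-1}(r)}{\Delta_n(t)},\qquad r\in R(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $u^T$ be the last row of $k$, and put $w_j=u_{2j-1}^2+u_{2j}^2$. As $u$ has the law of a normalized Gaussian vector, the $w_j$ have the law of independent standard exponential variables divided by their sum. So $w$ is uniform on the simplex $w_j>0$, $\sum_jw_j=1$. Cramer's rule gives
\[
\frac{\zeta\prod_{c=1}^{n-1}(\zeta^2+r_c)}{\prod_{j=1}^n(\zeta^2+t_j)}
=\frac{\det(\zeta\one_{2n-1}-y)}{\det(\zeta\one_{2n}-J_a)}
=u^T(\zeta\one_{2n}-J_a)^{-1}u=\sum_{j=1}^n\frac{\zeta\,w_j}{\zeta^2+t_j}.
\]
With $\xi=-\zeta^2$ this becomes
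\begin{equation}\label{secular}
q(\xi):=\prod_{c=1}^{n-1}(\xi-r_c)=\sum_{j=1}^nw_j\prod_{i\neq j}(\xi-t_i).
\end{equation}

By Lagrange interpolation, the right-hand side defines an affine bijection from the hyperplane $\sum_jw_j=1$ onto the real monic polynomials $q$ of degree $n-1$. Its inverse is $w_j=q(t_j)/\prod_{i\neq j}(t_j-t_i)$. All $w_j$ are positive exactly when the values $q(t_j)$ alternate in sign, that is, when $q$ has a root in each interval $(t_c,t_{c+1})$. The coefficients of $q$ are therefore uniformly distributed over the set corresponding to $r\in R(t)$.

The Jacobian of the map from roots to coefficients is the Vandermonde determinant $\pm\Delta_{n-1}(r)$, so the density of $r$ on $R(t)$ is proportional to $\Delta_{n-1}(r)$. Its integral is $\Delta_n(t)/(n-1)!$, by Eq.~\eqref{box} with $\mu_b=b$ for $b<n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

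Let $\RE z_1,\ldots,\RE z_{n-1}\geq0$, and put $t=a^2$. We show by induction on $n$ that
\begin{equation}\label{claim}
f_n(J_a)=C_n\,\frac{\det[t_c^{\lambda_b}]_{b,c=1,\ldots,n}}{\Delta_n(t)},\qquad\lambda_b=z_b+\cdots+z_n+n-b,
\end{equation}
with a constant $C_n\neq0$ that does not depend on $a$. For $n=1$ we have $f_1(J_a)=t_1^{z_1}$.

Let $n\geq2$. Both sides are symmetric in $a$, so we may assume $t_1<\cdots<t_n$. With $y$ and $r$ as in Proposition~\ref{prop:proj}, we have $p_n(kJ_ak^T)=(\det t)^{z_n}p_{n-1}(y)$. The law of $y$ is invariant under conjugation by ${\rm O}(2n-1)$, so $\E\,p_{n-1}(y)=\E f_{n-1}(y)$. Since $y$ is conjugate to $J_{\sqrt r}\oplus0$, Lemma~\ref{lem:zero} yields the recurrence
\begin{equation}\label{rec}
f_n(J_a)=\gamma_{n-1,2n-1}\,(\det t)^{z_n}\,\E f_{n-1}(J_{\sqrt r}).
\end{equation}
Put $\mu_b=\lambda_b-z_n$, so that $\mu_n=0$ and $\RE\mu_b\geq1$ for $b<n$. The induction hypothesis reads $f_{n-1}(J_{\sqrt r})=C_{n-1}\det[r_c^{\mu_b-1}]/\Delta_{n-1}(r)$, and its denominator cancels against the density~\eqref{density}. Up to non-zero factors independent of $a$, Eq.~\eqref{box} now gives
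\[
f_n(J_a)\propto\frac{(\det t)^{z_n}}{\Delta_n(t)}\int_{R(t)}dr\,\det[r_c^{\mu_b-1}]_{b,c=1,\ldots,n-1}
\propto\frac{\det[t_c^{\mu_b+z_n}]_{b,c=1,\ldots,n}}{\Delta_n(t)}.
\]
This is Eq.~\eqref{claim}.

To find the denominator of $\Phi$, take $t_c=e^{(c-1)\epsilon}$. Then $\det[t_c^{\lambda_b}]$ is a Vandermonde determinant, and dominated convergence gives
\begin{equation}\label{limit}
f_n(J_{\one_n})=C_n\lim_{\epsilon\to0}\prod_{1\leq j<l\leq n}\frac{e^{\epsilon\lambda_l}-e^{\epsilon\lambda_j}}{e^{\epsilon(l-1)}-e^{\epsilon(j-1)}}
=C_n\,\frac{\Delta_n(\lambda)}{\prod_{j=0}^{n-1}j!}.
\end{equation}
Here the integrand converges for almost all $k$, because each minor of $kJ_{\one_n}k^T$ in Eq.~\eqref{f.def} is analytic in $k$ and equals $1$ at the diagonal matrices, which meet both components of ${\rm O}(2n)$. The value~\eqref{limit} is non-zero, since $\RE\lambda_1>\cdots>\RE\lambda_n$.

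In terms of $s$ we have $\lambda_b=(s_b+n-1)/2$, and so $\Delta_n(\lambda)=\Delta_n(s)/\prod_{j=0}^{n-1}2^j$. The quotient of Eqs.~\eqref{claim} and~\eqref{limit} is therefore Eq.~\eqref{main}, for all $s$ in the region of Eq.~\eqref{Phi.def}. This region has non-empty interior in $\mathbb{C}^n$. The right-hand side of Eq.~\eqref{main} is entire in $s$, because its numerator is entire and alternating. It is thus the unique analytic continuation of $\Phi$. \qed

\section{Some Consequences}\label{sec:cons}

\subsection{The Normalization Constant}

The proof did not require the values of the constants, but they are easily read off. In this way we recover the normalization computed in~\cite[Appendix~A]{KFI19}.

\begin{corollary}[Denominator of $\Phi$]\label{cor:norm}\

For $s$ in the region of Eq.~\eqref{Phi.def} we have
\begin{equation}
f_n(J_{\one_n})=\prod_{1\leq j<l\leq n}\frac{2(l-j)-1}{s_j-s_l-1}.
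\end{equation}
\end{corollary}

\begin{proof}
Put $\sigma_j=z_j+\cdots+z_m$. The duplication formula, applied to the moments in Eq.~\eqref{gauss}, gives
\[
B_{m,N}=\prod_{j=1}^m\frac{\Gamma(N-2j+1+2\sigma_j)}{\Gamma(N-2j+1)},\qquad
\gamma_{l-1,2l-1}=\frac{B_{l-1,2l-2}}{B_{l-1,2l-1}}=\prod_{j=1}^{l-1}\frac{2(l-j)-1}{s_j-s_l-1}.
\]
The derivations of Eqs.~\eqref{secular} and~\eqref{rec} do not use that the $t_j$ are distinct. For $t=\one_n$ the first equation gives $r=\one_{n-1}$, and the second then gives $f_n(J_{\one_n})=\prod_{l=2}^n\gamma_{l-1,2l-1}$.
\end{proof}

\subsection{Odd Dimension and Lower Rank}

In~\cite[Sec.~5]{KFI19} the question is raised how the theory, and the spherical function in particular, should be modified in odd dimension. For the natural analogue of Eq.~\eqref{Phi.def}, the formula turns out to be unchanged.

\begin{corollary}[Spherical Function in Arbitrary Dimension]\label{cor:odd}\

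Let $x\in{\rm o}(N)$ have rank $2n$ and non-zero singular values $a_1,\ldots,a_n$. If $\RE z_1,\ldots,\RE z_n\geq0$, then
\begin{equation}
\frac{f_n(x)}{f_n(J_{\one_n}\oplus0)}=\Phi(s;J_a),
\end{equation}
where both averages on the left are over ${\rm O}(N)$.
\end{corollary}

\begin{proof}
The matrix $x$ is conjugate to $J_a\oplus0$. Apply Lemma~\ref{lem:zero} to the numerator and the denominator, and cancel $\gamma_{n,N}$.
\end{proof}

\subsection{Relation to the Gelfand--Na\u{\i}mark Integral}

Let $v\in{\rm U}(n)$ be Haar distributed. By Cramer's rule, the eigenvalues $r$ of $(vtv^\dagger)_{[n-1]}$ satisfy Eq.~\eqref{secular} with $w_j=|v_{nj}|^2$. These weights have the same law as before, because the unit spheres of $\mathbb{C}^n$ and $\mathbb{R}^{2n}$ coincide. The integral in Eq.~\eqref{GN} therefore obeys the recurrence~\eqref{rec} without the factor $\gamma_{n-1,2n-1}$. So does $\Phi$, by the proof of Corollary~\ref{cor:norm}. This shows, without evaluating either side, that
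\begin{equation}
\Phi(s;J_a)=\int_{{\rm U}(n)}d^*v\prod_{j=1}^n\big[\det(va^2v^\dagger)_{[j]}\big]^{z_j}.
\end{equation}

\section{Conclusions}\label{sec:concl}

We have proved the formula of~\cite{KFI19}, in its full range of parameters, by splitting the passage from dimension $2n$ to $2n-2$ into two steps. The first acts on the squared singular values exactly as a corank $1$ projection acts on the eigenvalues of a Hermitian matrix. The second only multiplies the average by a constant, which cancels from $\Phi$. This explains why the real antisymmetric and the complex spherical functions have the same form.

Corollary~\ref{cor:odd} provides an explicit function on which a spherical transform in odd dimension could be based. We have not worked out the corresponding jPDFs and correlation kernels, nor the quaternion case proposed in~\cite{KFI19}.

\end{document}
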